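\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{coroA}{Corollary~\ref{coro:main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}[1]{\mathfrak{#1}}
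\numberwithin{equation}{section}

\begin{document}

\title[Class group bounds for $2$-Selmer groups]
{On class group bounds for the $2$-Selmer group of hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian of a curve $y^2=p(x)$ over a number field $K$,
where $p(x)$ is monic, integral and of odd degree. Barrera Salazar, Pacetti
and Tornar\'ia stated lower and upper bounds for the $2$-Selmer rank of $J$
in terms of a class group of $K[x]/(p(x))$. We show that one of their local
hypotheses needs an extra parity condition, without which both bounds are
false. We then give a short proof of the corrected theorem, in which both
bounds come from one dimension count. The proof removes the correction terms
at $2$ from the lower bound. With explicit error terms, it applies to every
such curve over every number field.
\end{abstract}

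\maketitle

\section{Introduction}

Fix a number field $K$ and a curve
\begin{equation}\label{eq:curve}
  \cC: y^2=p(x)=x^d+a_{d-1}x^{d-1}+\cdots+a_0,\qquad d=2g+1\ge 3,
\end{equation}
where $p(x)$ is separable and has integral coefficients. Write $J$ for the
Jacobian of $\cC$, put $A_K=K[x]/(p(x))$, and let $T\in A_K$ be the class of
$x$. Throughout, $\dim$ means dimension over $\F_2$.

Descent realizes the $2$-Selmer group $\Sel_2(J)$ as a group of square
classes of $A_K$, which links it to the class group of $A_K$. For elliptic
curves, Brumer and Kramer \cite{BK} drew an upper bound from this link.
Higher genus was treated by Schaefer \cite{Sch95,Sch96}, by Stoll
\cite[Lemma 4.10]{Stoll}, and by Daniels, Lozano-Robledo and Wallace
\cite{DLRW}. Li \cite{Li} found lower and upper bounds differing by one for
certain elliptic curves over $\Q$, and these were carried over to number
fields by Barrera Salazar, Pacetti and Tornar\'ia \cite{BPT21} and by Yoo
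and Yu \cite{YY}. The main theorem of \cite{BPT} is the analogue for the
curves \eqref{eq:curve}; we always refer to the arXiv version of that paper.
Its method was recently adapted to superelliptic curves by Wang \cite{Wang}.
This article does two things:
\begin{enumerate}
\item It shows that the main theorem of \cite{BPT} is false as printed, and
  corrects the hypothesis.
\item It gives a short proof of a stronger form of the corrected theorem.
\end{enumerate}

\subsection{The bounds and their hypotheses}
For a finite place $v$ of $K$ with residue field $k$, let
$p=p_1\cdots p_{r_v}$ be the factorization into monic irreducible
polynomials over $K_v$. Let $k_i$ be the residue field of $K_v[x]/(p_i)$ and
let $\overline{T}_i\in k_i$ be the residue of $x$. Condition (\dag) of
\cite{BPT} asks for one of the following:
\begin{itemize}
\item[(\dag.i)] $\cO_v[x]/(p)\simeq\prod_i\cO_v[x]/(p_i)$, that is, the
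  reductions $\overline{p}_i\in k[x]$ are pairwise coprime;
\item[(\dag.ii)] $v\nmid2$ and the Tamagawa number $[J(K_v):J^0(K_v)]$ is odd.
\end{itemize}
Let $\Cl_*(A_K,\cC)$ be the modified class group recalled in
Definition~\ref{dfn:class}. For $v\mid 2$, let $\V_v\subset k$ be the
$\F_2$-span of the traces $\Tr_{k_i/k}(\overline{T}_i)$, where $x$ has been
translated so that $a_{d-1}$ lies in every prime above $2$. Then
\cite[Theorem 5.15]{BPT} asserts that if $K$ has odd narrow class number and
(\dag) holds at all finite places, then
\begin{multline}\label{eq:BPT}
  \dim\Cl_*(A_K,\cC)[2]-\sum_{v\mid2}(r_v-1-\dim\V_v)\\
  \le\ \dim\Sel_2(J)\ \le\ \dim\Cl_*(A_K,\cC)[2]+g\,[K:\Q].
\end{multline}

This assertion cannot be proved as it stands. The curve $y^2=x^3+76x^2-x$
over $\Q$ meets the hypotheses and has Selmer rank at least $2$, while the
upper bound is $1$. Section~\ref{sec:examples} verifies this, and also gives
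an example of genus $2$ and an example violating the lower bound.

The problem is local. Let $m_v$ be the dimension of the image of $J(K_v)$ in
$\F_2^{r_v}$ under the descent map followed by the valuations modulo $2$.
(This image is the group $G_v$ of \cite[\S4]{Stoll}.) Condition (\dag)
enters the proof in \cite{BPT} only through Theorem 3.4 there, which says
that it forces $m_v=0$. For (\dag.i) this is not so, and we replace it by
\begin{itemize}
\item[(\ddag.i)] the $\overline{p}_i$ are pairwise coprime, and every degree
  $[k_i:k(\overline{T}_i)]$ is odd.
\end{itemize}
We say that (\ddag) holds if (\ddag.i) or (\dag.ii) does. The three
sufficient conditions for (\dag.i) listed in \cite[\S3]{BPT} all imply
(\ddag.i); see Remark~\ref{rem:cases}.

\subsection{Bounding the Selmer group by counting}
Our main result has no hypothesis on the field or on the reduction of the
curve.

\begin{thmA}
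Let $\cC$ be a curve \eqref{eq:curve} over a number field $K$. Put
$c=\dim\Cl_*(A_K,\cC)[2]-\dim\Cl(K)[2]$ and $m=\sum_v m_v$. Then
\[
  c-m\ \le\ \dim\Sel_2(J)\ \le\ c+g\,[K:\Q]+m .
\]
\end{thmA}

\begin{coroA}
Suppose that $K$ has odd class number.
\begin{enumerate}
\item If \textup{(\ddag)} holds at all finite places, or more generally if
  $m=0$, then
  \[
    \dim\Cl_*(A_K,\cC)[2]\le\dim\Sel_2(J)\le\dim\Cl_*(A_K,\cC)[2]+g\,[K:\Q].
  \]
  In particular \eqref{eq:BPT} holds.
\item If \textup{(\dag)} holds at all finite places, then the bounds in
  \textup{(1)} hold after each is weakened by $t$, the number of pairs
  $(v,i)$ such that \textup{(\dag.ii)} fails at $v$ and
  $[k_i:k(\overline{T}_i)]$ is even.
\end{enumerate}
\end{coroA}

So we obtain \eqref{eq:BPT}, with a better lower bound, for every curve that
satisfies the conclusion of \cite[Theorem 3.4]{BPT} at all finite places.
The remaining curves allowed by the printed hypotheses are covered by (2).

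In \cite{Li,BPT21,YY,BPT} the Selmer group is placed between two groups. The
larger one, $\tilde C$, consists of classes with even valuations, and the
smaller one comes from unramified quadratic extensions. In \cite{BPT} the
smaller group is measured by Artin reciprocity, and it is put inside
$\Sel_2(J)$ by constructing $2$-adic points. That construction is the source
of the spaces $\V_v$.

The idea here is that the smaller group is not needed. Say $m=0$. A
five-term exact sequence gives the equality $\dim\tilde C=c+g[K:\Q]$. Inside
$\tilde C$, the Selmer group is cut out by $g[K_v:\Q_2]$ linear equations
for each $v\mid 2$, hence by $g[K:\Q]$ equations in all. Whatever these
equations are, both bounds follow. No points are constructed, and neither
class field theory nor duality is used. The local statement $m_v=0$, for
which \cite{BPT} uses an induction on divisors and ideals in Gorenstein
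orders, comes here from computing one norm in two ways.

Several ingredients are not new. Comparing two groups through their
intersection, place by place, is the method of \cite{Sch96}. For irreducible
cubics the exact order of $\tilde C$ was found by Yoo and Yu \cite{YY}, by a
longer computation; their lower bound uses the smaller group and a separate
local hypothesis. Lemma~\ref{lemma:count} is a variant of the standard count
of Selmer groups of number fields \cite{Lem,DV}. Lemmas~\ref{lemma:local}
and~\ref{lemma:real} and Theorem~\ref{thm:even}(2) are known (see
\cite{BK}, \cite[\S4]{Stoll} and \cite[\S\S3--4]{BPT}), and we include their
short proofs.

\medskip
Section~\ref{sec:prelim} recalls the descent map. Sections~\ref{sec:finite}
and~\ref{sec:real} treat the finite and the infinite places, and
Section~\ref{sec:global} proves the bounds. The counterexamples, on which
the proofs do not depend, are in Section~\ref{sec:examples}.

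\section{Preliminaries}\label{sec:prelim}

Let $F$ be a field of characteristic $0$ containing the coefficients of
$p(x)$. Put $A_F=F[x]/(p(x))$ and
\[
  H_F=\ker\bigl(\cN:A_F^\times/(A_F^\times)^2\to F^\times/(F^\times)^2\bigr),
\]
where $\cN$ is the norm. Since $d$ is odd,
\begin{equation}\label{eq:split}
  \cN(a)=a^d\equiv a \pmod{(F^\times)^2}\qquad\text{for }a\in F^\times .
\end{equation}
Let $\infty$ be the point at infinity of $\cC$. We use the usual description
of $2$-descent, for which see \cite[\S\S1--2]{Sch95} and \cite[\S4]{Stoll}.

\begin{thm}[Schaefer]\label{thm:descent}
There is an isomorphism $H^1(\Gal_F,J[2])\simeq H_F$, compatible with
extension of $F$, which turns the Kummer map into an injection
$\delta_F:J(F)/2J(F)\to H_F$. The image of $\delta_F$ is generated by the
classes
\begin{equation}\label{eq:gen}
  \delta_F\Bigl(\sum_\sigma(\sigma(P)-\infty)\Bigr)=\prod_\sigma(\sigma(a)-T),
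\end{equation}
where $P=(a,b)\in\cC(\overline F)$ has $b\neq0$ and $\sigma$ runs over the
$F$-embeddings of $F(a,b)$ into $\overline F$.
\end{thm}

For a number field $K$, the group $\Sel_2(J)$ thus consists of the classes
in $H_K$ whose image in $H_{K_v}$ lies in $\im(\delta_{K_v})$ for every
place $v$.

\section{Non-Archimedean places}\label{sec:finite}

In this section $K$ is a finite extension of $\Q_\ell$, with ring of
integers $\cO$ and residue field $k$. Put $d_2=[K:\Q_2]$ if $\ell=2$ and
$d_2=0$ otherwise. The factorization $p=p_1\cdots p_r$ gives
$A_K=K_1\times\cdots\times K_r$ and $T=(T_1,\ldots,T_r)$. Let $A_\cO$ be the
maximal order of $A_K$. The valuation $v_L$ of any local field $L$ is
normalized by $v_L(L^\times)=\Z$.

Let $U_K\subset H_K$ be the subgroup of classes having even valuation in
every $K_i$, and put
\[
  m_K=\dim \im(\delta_K)/(\im(\delta_K)\cap U_K).
\]
The number $m_v$ of the introduction is $m_{K_v}$.

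\begin{lemma}\label{lemma:local}
We have $\dim U_K/(\im(\delta_K)\cap U_K)=g\,d_2+m_K$.
\end{lemma}

\begin{proof}
The claim is that $\dim U_K-\dim\im(\delta_K)=g\,d_2$. The group $J(K)$ has
a subgroup of finite index isomorphic to $\cO^g$, so
\[
  \dim\im(\delta_K)=\dim J(K)[2]+g\,d_2=r-1+g\,d_2
\]
(see \cite[Lemma 4.4]{Stoll}). The group $U_K$ is the kernel of
$\cN:A_\cO^\times/(A_\cO^\times)^2\to\cO^\times/(\cO^\times)^2$, which is
onto by \eqref{eq:split}. These two spaces have dimensions $r+d\,d_2$ and
$1+d_2$ \cite[63:9]{OM}. Hence $\dim U_K=r-1+2g\,d_2$.
\end{proof}

\subsection{The condition \texorpdfstring{(\ddag)}{(double dagger)}}

\begin{dfn}
An index $i$ is \emph{regular} if $\overline p_i$ is coprime to
$\overline p_j$ for all $j\ne i$ and $[k_i:k(\overline T_i)]$ is odd. Thus
(\ddag.i) says that all indices are regular.
\end{dfn}

We will use that, by Hensel's lemma, the reduction of a monic irreducible
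integral polynomial is a power of an irreducible polynomial.

\begin{thm}\label{thm:even}\leavevmode
\begin{enumerate}
\item If $i$ is regular, every class in $\im(\delta_K)$ has even valuation
  in $K_i$. Hence $m_K$ is at most the number of indices that are not
  regular.
\item If \textup{(\dag.ii)} holds, then $m_K=0$.
\end{enumerate}
In particular \textup{(\ddag)} implies $m_K=0$.
\end{thm}

\begin{proof}
(1) Let $F$ be the unramified subextension of $K_i/K$ with residue field
$k(\overline T_i)$, and let $f$ be the minimal polynomial of $T_i$ over $F$,
of degree $n=[K_i:F]$. Then $\overline f=(x-\overline T_i)^n$. Comparing
degrees, $\overline p_i$ is the $n$-th power of the minimal polynomial of
$\overline T_i$ over $k$. No other $\overline p_j$ vanishes at
$\overline T_i$, so this root of $\overline p$ has multiplicity exactly $n$.
Therefore $p=fh$ over $F$, with $\overline f$ and $\overline h$ coprime.

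The field $K_i=F[x]/(f)$ is a factor of $A_F$, and $\delta$ commutes with
extension of the base field. By \eqref{eq:gen} over $F$, it suffices to show
that
\[
  \alpha=\prod_\sigma(\sigma(a)-T_i)\in K_i^\times
\]
has even valuation, where $b^2=f(a)h(a)\neq0$ and $\sigma$ runs over the
$F$-embeddings of $L=F(a,b)$.

We claim that $v_L(f(a))$ is even. If $a$ is integral, one of $f(a)$ and
$h(a)$ is a unit, and their product is a square. If not, then
$2v_L(b)=d\,v_L(a)$, so $v_L(a)$ is even, and so is $v_L(f(a))=n\,v_L(a)$.
This proves the claim. Consequently
\[
  \cN_{K_i/F}(\alpha)=\prod_\sigma f(\sigma(a))=\cN_{L/F}(f(a))
\]
has even valuation in $F$. That valuation is
$[k_i:k(\overline T_i)]\,v_{K_i}(\alpha)$, so $v_{K_i}(\alpha)$ is even.

(2) Let $\cJ^0$ be the identity component of the N\'eron model, so that
$J^0(K)=\cJ^0(\cO)$. Replacing $P\in J(K)$ by an odd multiple does not
change $\delta_K(P)$, so we may assume $P\in\cJ^0(\cO)$. As $\ell$ is odd,
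multiplication by $2$ on $\cJ^0$ is \'etale \cite[\S7.3, Lemma 2]{BLR}, and
it is surjective because the fibres are connected. By Hensel's lemma,
$P\in2J(F)$ for some finite unramified extension $F/K$. So each component of
$\delta_K(P)$ becomes a square in an unramified extension of $K_i$, and
therefore has even valuation.
\end{proof}

The next remark serves only to compare our statements with those of
\cite{BPT}.

\begin{rem}\label{rem:cases}
Condition (\ddag.i) holds if $p$ is irreducible, since then
$[k_1:k(\overline T_1)]$ divides $d$. It holds if $\cO[T]=A_\cO$, since then
$k[x]$ surjects onto $\prod_ik_i$. In particular it holds when the
discriminant of $p$ is a unit.

Now let $\ell=2$ and $\overline a_{d-1}=0$. Let $e_i$ and $f_i$ be the
ramification index and residue degree of $K_i/K$, and let $\V$ be the span
of the elements $\tau_i=\Tr_{k_i/k}(\overline T_i)$. The polynomial
$\overline p_i$ is the $e_i$-th power of the characteristic polynomial of
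$\overline T_i$ in $k_i/k$, so $\sum e_i\tau_i=0$. This relation is
non-trivial over $\F_2$ because $\sum e_if_i=d$ is odd. Hence
\begin{equation}\label{eq:V}
  \dim\V\le r-1 .
\end{equation}
Equality in \eqref{eq:V} is condition $(\ast)$ of \cite{BPT}, and it also
implies (\ddag.i). Indeed, there is then only one non-trivial relation
$\sum c_i\tau_i=0$, and it has $\sum c_if_i$ odd. If
$[k_i:k(\overline T_i)]$ were even, we would have $\tau_i=0$ with $f_i$
even. So all these degrees are odd. A common factor of $\overline p_i$ and
$\overline p_j$, $i\neq j$, would now give $\tau_i+\tau_j=0$ with $f_i+f_j$
even.
\end{rem}

\section{Archimedean places}\label{sec:real}

The group $H_\C$ is trivial, so let $K=\R$. Let $\rho_0<\cdots<\rho_{2s}$ be
the real roots of $p$, so that $A_\R\simeq\R^{2s+1}\times\C^{g-s}$. The signs
at these roots identify $A_\R^\times/(A_\R^\times)^2$ with
$\{\pm1\}^{2s+1}$, and the norm becomes the product of the entries. Consider
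the subspace, of dimension $s+1$,
\[
  \Sigma_\R=\{(\epsilon_0,\ldots,\epsilon_{2s}) :
  \epsilon_{2j-1}=\epsilon_{2j}\text{ for }1\le j\le s\}.
\]

\begin{lemma}\label{lemma:real}
We have $\im(\delta_\R)=\Sigma_\R\cap H_\R$.
\end{lemma}

\begin{proof}
For a non-real point, \eqref{eq:gen} has the positive entries
$|a-\rho_j|^2$. Real points with $b\ne0$ lie over the real $a$ with
$p(a)>0$. Such an $a$ has an even number $2j$ of real roots to its right,
and every $j$ with $0\le j\le s$ occurs. The class of $a-T$ is then $-1$ in
exactly the last $2j$ entries. These vectors span
$\{\epsilon\in\Sigma_\R:\epsilon_0=1\}=\Sigma_\R\cap H_\R$.
\end{proof}

\section{Selmer groups and class groups}\label{sec:global}

Let $B$ be a finite product of number fields, with $n_1(B)$ real and
$n_2(B)$ complex places in total. Ideals, units and class groups of $B$ are
taken factor by factor. The map $\sign:B^\times\to\{\pm1\}^{n_1(B)}$ is onto
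by weak approximation. For a subgroup $\Sigma\subset\{\pm1\}^{n_1(B)}$ put
\begin{align*}
  S_\Sigma(B)&=\{[\alpha]\in B^\times/(B^\times)^2 :
    (\alpha)\text{ is the square of an ideal},\ \sign(\alpha)\in\Sigma\},\\
  \Cl_\Sigma(B)&=\{\text{fractional ideals}\}/\{(\alpha):\sign(\alpha)\in\Sigma\}.
\end{align*}
The group $\Cl_\Sigma(B)$ is finite, being a quotient of the narrow class
group. When $\Sigma$ is the full group of signs we write $S(B)$ and
$\Cl(B)$.

\begin{lemma}\label{lemma:count}
We have $\dim S_\Sigma(B)=\dim\Cl_\Sigma(B)[2]+n_2(B)+\dim\Sigma$.
\end{lemma}

\begin{proof}
We drop $B$ from the notation. Sending $[\alpha]$ to the class of the square
root of $(\alpha)$ maps $S$ onto $\Cl[2]$, and the kernel is the group of
units modulo squares. By Dirichlet's unit theorem,
$\dim S=\dim\Cl[2]+n_1+n_2$. Next, there is an exact sequence
\[
  0\to S_\Sigma\to S\xrightarrow{\ \sign\ }\{\pm1\}^{n_1}/\Sigma
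  \xrightarrow{\ \psi\ }\Cl_\Sigma/2\Cl_\Sigma\to\Cl/2\Cl\to0,
\]
where $\psi$ sends $\sign(\alpha)$ to the class of $(\alpha)$. The map
$\psi$ is well defined by the definition of $\Cl_\Sigma$. It kills
$\sign(\alpha)$ exactly when $(\alpha)=(\beta)I^2$ with
$\sign(\beta)\in\Sigma$, that is, when $[\alpha/\beta]\in S$ for such a
$\beta$. Its image consists of the classes of principal ideals, which form
the kernel of the next map. Exactness at the other terms is clear.

Since $\dim G/2G=\dim G[2]$ for a finite abelian group $G$, we get
\begin{align*}
  \dim S_\Sigma&=\dim S-(n_1-\dim\Sigma)+\dim\Cl_\Sigma[2]-\dim\Cl[2]\\
  &=\dim\Cl_\Sigma[2]+n_2+\dim\Sigma.\qedhere
\end{align*}
\end{proof}

We return to a curve \eqref{eq:curve} over a number field $K$. The real
places of $A_K$ above a real place $v$ of $K$ correspond to the roots of $p$
in $K_v=\R$. Let $\Sigma_v$ be the group of signs attached to $K_v$ in
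Section~\ref{sec:real}.

\begin{dfn}\label{dfn:class}
With $\Sigma=\prod_{v\text{ real}}\Sigma_v$, put
\[
  \Cl_*(A_K,\cC)=\Cl_\Sigma(A_K),\qquad \tilde C=S_\Sigma(A_K)\cap H_K .
\]
These are the groups of \cite[Definitions 5.6 and 5.10]{BPT}.
\end{dfn}

\begin{prop}\label{prop:Ctilde}
We have $\dim\tilde C=\dim\Cl_*(A_K,\cC)[2]-\dim\Cl(K)[2]+g\,[K:\Q]$.
\end{prop}

\begin{proof}
The norm maps $S_\Sigma(A_K)$ to $S(K)$ with kernel $\tilde C$. Each
$\Sigma_v$ contains the constant vectors, so the inclusion $K\subset A_K$
maps $S(K)$ to $S_\Sigma(A_K)$. By \eqref{eq:split} the norm is therefore
onto, and $\dim\tilde C=\dim S_\Sigma(A_K)-\dim S(K)$.

We apply Lemma~\ref{lemma:count} to both terms. To the sum
$n_2(A_K)+\dim\Sigma$, a real place of $K$ contributes $(g-s)+(s+1)=g+1$ and
a complex place contributes $2g+1$. Thus
\begin{align*}
  \dim S_\Sigma(A_K)&=\dim\Cl_*(A_K,\cC)[2]+(g+1)\,n_1(K)+(2g+1)\,n_2(K),\\
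  \dim S(K)&=\dim\Cl(K)[2]+n_1(K)+n_2(K).
\end{align*}
Subtract, and use $n_1(K)+2n_2(K)=[K:\Q]$.
\end{proof}

By Theorem~\ref{thm:even}, $m_v=0$ unless $v$ divides the discriminant of
$p$. So the sum over finite places in the next statement is finite.

\begin{thm}\label{thm:main}
Let $\cC$ be a curve \eqref{eq:curve} over a number field $K$. Put
$c=\dim\Cl_*(A_K,\cC)[2]-\dim\Cl(K)[2]$ and $m=\sum_v m_v$. Then
\[
  c-m\ \le\ \dim\Sel_2(J)\ \le\ c+g\,[K:\Q]+m .
\]
\end{thm}

\begin{proof}
The subgroups $\Sel_2(J)$ and $\tilde C$ of $H_K$ are defined by local
conditions. At infinite places the conditions agree, by
Lemma~\ref{lemma:real}. At a finite place $v$ they are
$L_v=\im(\delta_{K_v})$ and $U_v=U_{K_v}$ respectively. Hence
$\Sel_2(J)\cap\tilde C$ is the kernel of each of the maps
\[
  \Sel_2(J)\to\prod_{v\nmid\infty}L_v/(L_v\cap U_v),\qquad
  \tilde C\to\prod_{v\nmid\infty}U_v/(L_v\cap U_v).
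\]
The first target has dimension $m$. By Lemma~\ref{lemma:local}, the second
has dimension $m+\sum_{v\mid2}g\,[K_v:\Q_2]=m+g\,[K:\Q]$. Therefore
\[
  \dim\tilde C-g\,[K:\Q]-m\ \le\ \dim\Sel_2(J)\ \le\ \dim\tilde C+m,
\]
and $\dim\tilde C=c+g\,[K:\Q]$ by Proposition~\ref{prop:Ctilde}.
\end{proof}

\begin{coro}\label{coro:main}
Suppose that $K$ has odd class number.
\begin{enumerate}
\item If \textup{(\ddag)} holds at all finite places, or more generally if
  $m=0$, then
  \[
    \dim\Cl_*(A_K,\cC)[2]\le\dim\Sel_2(J)\le\dim\Cl_*(A_K,\cC)[2]+g\,[K:\Q].
  \]
  In particular \eqref{eq:BPT} holds.
\item If \textup{(\dag)} holds at all finite places, then the bounds in
  \textup{(1)} hold after each is weakened by $t$, the number of pairs
  $(v,i)$ such that \textup{(\dag.ii)} fails at $v$ and
  $[k_i:k(\overline{T}_i)]$ is even.
\end{enumerate}
\end{coro}

\begin{proof}
Here $\Cl(K)[2]=0$. Theorem~\ref{thm:even} gives $m=0$ under (\ddag), and
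$m\le t$ under (\dag). Now apply Theorem~\ref{thm:main}. The terms
subtracted in \eqref{eq:BPT} are non-negative by \eqref{eq:V}.
\end{proof}

\section{Examples}\label{sec:examples}

The three curves below are defined over $\Q$ and satisfy (\dag.i) at every
prime, yet they violate \eqref{eq:BPT}. So the term $t$ cannot be dropped
from either bound in Corollary~\ref{coro:main}(2). All computations can be
checked by hand.

\subsection{The upper bound in genus 1}
Let
\[
  \cC:y^2=x(x^2+76x-1).
\]
The two factors are coprime modulo every prime. The quadratic one has
discriminant $2^2\cdot5\cdot17^2$, and it is irreducible over $\Q_2$, $\Q_5$
and $\Q_{17}$, since $5$ is not a square in these fields. So (\dag.i) holds
everywhere. We have $A_\Q=\Q\times\Q(\sqrt5)$ with $T=(0,-38+17\sqrt5)$. The
narrow class group is trivial, so \eqref{eq:BPT} would give
$\dim\Sel_2(J)\le1$. But the rational points $(1/4,17/8)$ and $(-4,34)$ have
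images
\[
  \bigl(\tfrac14,\ \tfrac{17}{4}(2-\sqrt5)^2\bigr)\qquad\text{and}\qquad
  \bigl(-4,\ 17(2-\sqrt5)\bigr)
\]
under $\delta_\Q$, and these are independent modulo squares. Hence
$\dim\Sel_2(J)\ge2$.

\begin{rem}
Both classes have odd valuation at the prime $17$ of $\Q(\sqrt5)$, contrary
to \cite[Theorem 3.4]{BPT}. For the point $(-4,34)$, the proof given there
claims that the $\Z_{17}[T]$-ideal $I=(T+4,34)$ satisfies $I^2=(T+4)$. In
the quadratic factor, however, $I=17\,\Z_{17}[\sqrt5]$, so
$T+4=17(\sqrt5-2)\notin I^2$. The claim is deduced from a comparison of
norms, and the norm need not be multiplicative on non-invertible ideals.
\end{rem}

\subsection{The upper bound in genus 2}
Let
\[
  \cC:y^2=x\,q_1(x)\,q_2(x),\qquad q_1=x^2+29x-1,\quad q_2=x^2+28x-1.
\]
(Replacing $x$ by $x+1$ makes $a_4$ even, and changes neither the hypotheses
nor the upper bound.) Since $q_1-q_2=x$, the three factors are pairwise
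coprime modulo every prime. The discriminants of $q_1$ and $q_2$ are
$5\cdot13^2$ and $2^2\cdot197$, and each $q_i$ is irreducible over $\Q_\ell$
for the primes $\ell$ dividing its discriminant. So (\dag.i) holds
everywhere. The algebra $A_\Q=\Q\times\Q(\sqrt5)\times\Q(\sqrt{197})$ has
odd narrow class number by genus theory, so \eqref{eq:BPT} would give
$\dim\Sel_2(J)\le2$.

Write $T=(0,T_1,T_2)$; the $T_i$ are units of norm $-1$. If $p=fh$ with $f$
monic and irreducible, the $2$-torsion point attached to $f$ has image
$(-1)^{\deg f}f(T)+(-1)^{\deg h}h(T)$ under $\delta_\Q$
\cite[Lemma 4.3]{Stoll}. Taking $f=x$ and $f=q_1$ gives two independent
Selmer classes, $(1,-T_1,-T_2)$ and $(-1,1,T_2)$. Both are represented by
units, so $\xi=(1,13,1)\in H_\Q$ is independent of them. We check that
$\xi\in\Sel_2(J)$.
\begin{itemize}
\item At $\infty$ and at $2$ the class $\xi$ is trivial, since $13$ is
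  positive and is a square in $\Q_2(\sqrt5)$.
\item For odd $\ell\ne13$ the order $\Z_\ell[T]$ is maximal. By
  Theorem~\ref{thm:even} and Lemma~\ref{lemma:local},
  $\im(\delta_{\Q_\ell})=U_{\Q_\ell}$, and this group contains $\xi$.
\item In $\Q_{13}$, both $p(5)=5\cdot13^2\cdot164$ and
  $p(2)=2\cdot61\cdot59$ are squares, so $(5-T)(2-T)$ lies in the local
  image. It equals $(10,13u_1,u_2)$, where $u_1,u_2$ are units in the
  unramified quadratic extension of $\Q_{13}$, of norms $61$ and
  $164\cdot59$. These norms and $10$ are squares modulo $13$, so the class
  is $\xi$.
\end{itemize}
Hence $\dim\Sel_2(J)\ge3$.

\subsection{The lower bound}
Let
\[
  \cC:y^2=p(x)=x^3+16x^2+62x-25.
\]
Here $A_\Q=\Q(\theta)$ with $\theta^3+4\theta-1=0$ and $T=\theta+2\theta^2$.
The maximal order is $\Z[\theta]$, of discriminant $-283$, and $p$ has
discriminant $-3^4\cdot283$. So (\ddag.i) holds at all $\ell\ne3$. We have
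$(3)=\id p\id q$, where $\id p=(3,\theta+1)$ and
$\id q=(3,\theta^2-\theta-1)$ are primes of degrees $1$ and $2$. Since
$T\equiv1\pmod{\id p}$ and $T\equiv-1\pmod{\id q}$, condition (\dag.i) holds
at $3$, and the index belonging to $\id p$ is regular. At $2$ we have
\begin{equation}\label{eq:mod4}
  p(x)\equiv(x+1)(x^2-x+3)\pmod4,
\end{equation}
so $r_2=2$ and $\V_2=\F_2$, and the sum in \eqref{eq:BPT} vanishes. As $p$
has one real root, $\Cl_*(A_\Q,\cC)=\Cl(A_\Q)$.

Let $\id l$ be the prime of norm $2$. In the completion $\Q_2$ at $\id l$ we
have $\theta\equiv5\pmod{16}$. The Minkowski bound is less than $5$, and
$(1+\theta)=\id l\id p$, $(1-\theta)=\id l^2$. So $\Cl(A_\Q)$ is generated
by $\id q$ and has order at most $2$. The elements $\theta$ and $1-\theta$
have norms $1$ and $4$ and lie in $\tilde C$. They are independent modulo
squares, already in $\Q_2$. By Proposition~\ref{prop:Ctilde}, the class
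number is $2$ and $\tilde C=\langle\theta,1-\theta\rangle$. Thus
\eqref{eq:BPT} would give $\dim\Sel_2(J)\ge1$. We show that $\Sel_2(J)$ is
trivial.

By Theorem~\ref{thm:even}, a Selmer class has even valuation away from
$\id q$. Since $\id q$ is not a square in the class group, its valuation at
$\id q$ is even too. So $\Sel_2(J)\subset\tilde C$.

For $\ell=2,3$ write $p=(x-T_1)\,p_2(x)$ over $\Q_\ell$. As $g=1$, the group
$J(\Q_\ell)$ is generated by the points $(a,b)\in\cC(\Q_\ell)$ with
$b\neq0$. The $\Q_\ell$-component of the image of such a point is $a-T_1$,
which equals $p_2(a)$ modulo squares.
\begin{itemize}
\item Let $\ell=2$. If $a\notin\Z_2$, its valuation is even, so
  $p_2(a)/a^2\equiv1\pmod4$. If $a\in\Z_2$, then \eqref{eq:mod4} and
  $p(a)=b^2$ force $a\equiv3\pmod 4$, so $p_2(a)\equiv1\pmod4$. The
  component thus always lies in $(1+4\Z_2)(\Q_2^\times)^2$. This excludes
  $1-\theta$ and $\theta(1-\theta)$.
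\item Let $\ell=3$, so that $p_2\equiv(x+1)^2$ and $T_1\equiv1$ modulo $3$.
  If $a\in-1+3\Z_3$ then $a-T_1$ is a square, and otherwise $p_2(a)$ is a
  square. The component is thus always trivial. This excludes $\theta$,
  because $\theta\equiv-1\pmod{\id p}$.
\end{itemize}
Hence $\Sel_2(J)=0$.

\end{document}
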